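# A Short Proof of Cost-Free Neutrality for the River Method

Claude

*Autonomous unpublished manuscript*

## Abstract

The River Method decides an election by greedily building a tree of pairwise victories. When victories have equal margins, it needs a tiebreaker. Parallel-Universe Tiebreaking (PUT) keeps the method neutral by selecting every alternative that wins under some tiebreaker. Döring, Malanowski, and Neubert showed that their Fused-Universe (FUN) algorithm finds these winners in polynomial time.

We give a short, self-contained proof of their theorem, including the certificate for each winner. The same proof shows that the most involved part of FUN, its cycle reject check, can be deleted without changing the winners. What remains is a loop of two steps that runs in cubic time.

## 1 Introduction and Related Work

A voting rule should treat all alternatives alike, and its outcome should be easy to compute. Ties can put these demands in conflict: a fixed tiebreaker favors some alternatives, while trying all tiebreakers takes exponential time. We explain why this conflict does not arise for the *River Method* (Döring, Brill, and Heitzig 2026).

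### 1.1 Ties in Margin-Based Rules

Three rules based on the margins of pairwise victories are relevant here.

- **Split Cycle** (Holliday and Pacuit 2023) selects the *immune* alternatives, those that can answer each of their defeats by a path of victories that are at least as strong.
- **Ranked Pairs** (Tideman 1987) goes through the victories from strongest to weakest and keeps those that close no cycle. Recognizing its PUT winners is NP-complete (Brill and Fischer 2012).
- **River** does the same, but keeps at most one defeat per alternative.

We know of two proofs that River with PUT is tractable. Malanowski (2024) builds a *semi-River diagram*, extracts from it a tree of recursively strongest paths for each alternative, and runs River with a tiebreaker that favors this tree. Döring, Malanowski, and Neubert (2026), henceforth DMN, build the *FUN diagram*, which has four edge states and three vertex states. Their main theorem says that the vertex states identify exactly the PUT winners.

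### 1.2 Our Contribution

We prove the theorem of DMN with three simplifications.

1. **One property replaces the states.** All that matters about an edge is whether the diagram contains a path back that is at least as strong.
2. **One extremal edge gives the forward direction.** This replaces a simultaneous induction on three statements, with its auxiliary claim and iterative path construction.
3. **The certificate need not be shown to span.** We compare it with River only on the vertices that it reaches. This removes the spanning lemma of DMN and its case analysis. One further property of the tree replaces their other two tree lemmas and the nested cases of their final induction.

The spanning lemma is the one place where the backward direction of DMN analyzes the cycle reject check. In our proof, the check appears only in one paragraph, which shows that it does no harm. We therefore also obtain a simpler algorithm, which we call Sieve.

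The plan of covering all River diagrams by one graph, growing a tree in it by the rule of Prim (1957), and breaking ties in favor of that tree is due to Malanowski and DMN. The greedy argument in Lemma 4.4 extends one that DMN use for vertices other than the root. We use none of their results as a black box.

Section 2 fixes notation, Section 3 presents both algorithms, and Section 4 proves both correct at once.

## 2 Preliminaries

A *profile* $\mathcal P$ is a list of linear orders, one per voter, on a finite set $A$ of alternatives. The *margin* $m(x,y)$ is the number of voters who rank $x$ above $y$ minus the number who rank $y$ above $x$. The *margin graph* has vertex set $A$ and edge set $E=\{(x,y): x\ne y,\ m(x,y)\ge 0\}$.

We identify subgraphs with their edge sets. For $H\subseteq E$, we write $H_{\ge k}$ and $H_{>k}$ for the edges of $H$ with margin at least $k$ and greater than $k$. Paths and cycles are directed and may use edges of margin zero. The *strength* of a path is its smallest margin, or $\infty$ if it has no edge. Trees are directed away from their root.

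**Answers and immunity.** A path *answers* an edge $(x,y)$ if it leads from $y$ to $x$ and has strength at least $m(x,y)$. A subgraph answers $(x,y)$ if it contains such a path. An alternative $a$ is *immune in* $H$ if $H$ answers every edge of $H$ into $a$.

**River and PUT.** A *tiebreaker* is an ordering of $E$ by non-increasing margin. River scans the edges in this order. It accepts $(x,y)$ unless the edges accepted so far contain an edge into $y$ or a path from $y$ to $x$. The accepted edges form the *River diagram*.

This diagram is a forest on $A$. It has only one root, since an edge between two roots could not have been rejected. That root is the winner. The set $\text{RV-PUT}(\mathcal P)$ consists of the alternatives that win under at least one tiebreaker.

We say that $H$ *settles* $(x,y)$ if $H$ answers $(x,y)$ or contains an edge into $y$ of margin at least $m(x,y)$. River either accepts an edge or rejects it because of edges that are at least as strong, which gives the following.

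**Observation 2.1.** *Every River diagram settles every edge of $E$.*

## 3 Simplifying the Fused Universe

Consider alternatives $p,q,r,s,t$ with the following margins. Since all of them are even, they arise from a profile (McGarvey 1953).

| margin | edges |
|---|---|
| 6 | $(p,q),\ (q,r),\ (r,p)$ |
| 4 | $(s,p),\ (t,p)$ |
| 2 | $(q,s),\ (q,t),\ (r,s),\ (r,t)$ |
| 0 | $(s,t),\ (t,s)$ |

Each edge of margin 6 is answered by the other two, so a tiebreaker can make River reject any one of them. Nothing answers $(s,p)$, so $p$ loses in every universe, and weaker edges into $p$ would be irrelevant. Both algorithms below repeat this reasoning.

### 3.1 One Property Instead of Four States

FUN starts with an empty diagram and handles the edges by non-increasing margin, with ties in any order. It rejects an edge $(x,y)$ of margin $k$ if one of two checks applies in the current diagram.

- **(B) Branching reject check.** Some edge into $y$ has margin greater than $k$ and a state other than CC ("cycle choice").
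- **(C) Cycle reject check.** Let $U$ be the set of vertices with a path to $x$ of strength greater than $k$, including $x$ itself. The check applies if $y\in U$ and, for each $u\in U$, there is a path $P$ from $y$ to $u$ of strength greater than $k$ such that every path answering a CC edge of $P$ visits $y$.

Otherwise, FUN inserts $(x,y)$ with one of the states Fix, BC, or CBC, and it may relabel a Fix edge into $y$ as BC. The choice among these three states affects neither the checks nor the output. If $(x,y)$ closes a cycle, all edges of margin $k$ in its strongly connected component, including $(x,y)$, are then relabeled CC.

Let $F$ be the final diagram. FUN returns the vertices that are *not dominated* (no incoming edge in $F$) or *cycle dominated* (at least one incoming edge, and all of them CC).

*Remark.* Check (B) follows the text of DMN (Section 3.2) and is the version that their proof uses. Their pseudocode, read literally, lets the non-CC edge and the edge of larger margin be different edges. That reading makes the theorem false. In our example, inserting $(s,p)$ would cause $(t,p)$ to be rejected, and $t$ would then receive a non-CC edge of margin 2. Yet $t$ wins with the River diagram $\{(t,p),(p,q),(q,r),(q,s)\}$.

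**Lemma 3.1.** *Once all edges of margin $k$ have been handled, an edge $e\in F$ of margin $k$ has state CC if and only if $F$ answers $e$.*

*Proof.* When $e$ is relabeled CC, it lies on a cycle of the current diagram, which is contained in $F_{\ge k}$. Conversely, let $e$ lie on a cycle in $F_{\ge k}$. The last edge of this cycle to be inserted comes no earlier than $e$. It therefore has margin $k$, and its insertion relabels $e$. The state CC is never removed. ∎

Hence FUN returns exactly the alternatives that are immune in $F$. Moreover, (B) applies to $(x,y)$ exactly when $F$ contains a stronger edge into $y$ that $F$ does not answer.

### 3.2 Dropping the Cycle Reject Check

Without (C), the algorithm needs no edge states and takes the following form.

> **Algorithm Sieve**
>
> Set $F\leftarrow\emptyset$ and $W\leftarrow A$. For each margin $k$ occurring in $E$, from largest to smallest:
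>
> 1. Add to $F$ all edges of margin $k$ that end in $W$.
> 2. For each new edge $(x,y)$ that $F$ does not answer, remove $y$ from $W$.
>
> Return $W$.

Later edges are too weak to change whether an edge is answered. Thus Sieve omits $(x,y)$ exactly when its diagram has a stronger unanswered edge into $y$, which is (B). Like FUN, it returns the alternatives that are immune in its diagram. In the example, these are $q,r,s,t$.

### 3.3 Running Time

**Theorem 3.2.** *Given the margin graph, FUN runs in time polynomial in $|A|$, and Sieve can be implemented in time $O(|A|^3)$.*

*Proof.* To evaluate (C), run one graph search per CC edge to decide whether a path avoiding $y$ answers it. Then search from $y$ in $F_{>k}$ without the edges so answered, and test whether all of $U$ is reached. Finding $U$ and the strongly connected component takes three more searches. So FUN performs $O(|E|)$ searches per edge.

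For Sieve, sort the edges and maintain for each vertex $v$ the set $S_v$ of vertices that it reaches in $F$. When $(x,y)$ is added with $x\in S_v$ and $y\notin S_v$, extend $S_v$ by a search from $y$ through the vertices outside $S_v$. For fixed $v$, an edge is inspected once on insertion and at most once when its tail enters $S_v$. The total cost is $O(|A||E|)$, and Step 2 only has to test whether $x\in S_y$. ∎

## 4 Both Algorithms Return Exactly the RV-PUT Winners

From now on, $F$ is the final diagram of either algorithm.

**Theorem 4.1.** *For every profile $\mathcal P$ and every $a\in A$,*

$$a\in\text{RV-PUT}(\mathcal P)\iff a\text{ is immune in }F.$$

*In particular, the RV-PUT winners are exactly the alternatives that are cycle dominated or not dominated in the FUN diagram.*

The second sentence is the main theorem of DMN. It follows from the first by Lemma 3.1.

### 4.1 Forward Direction: A Strongest Missing Edge

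**Lemma 4.2.** *Every River diagram $R$ is contained in $F$.*

*Proof.* Suppose not, and choose $(x,y)\in R\setminus F$ of largest margin $k$. Then $R_{>k}\subseteq F$. Consider the forest $R_{>k}$ on $A$. By Observation 2.1,

> $(*)$ every edge of margin greater than $k$ into a root of this forest is answered by $R_{>k}$, and hence by $F$.

The only edge of $R$ into $y$ is $(x,y)$, so $y$ is a root of the forest. By $(*)$, check (B) does not apply to $(x,y)$. For Sieve, this is already a contradiction.

For FUN, check (C) must apply. Let $u$ be the root of the tree of $R_{>k}$ that contains $x$. Then $u\in U$, and $u\neq y$ because $R$ is acyclic. Let $(c,u)$ be the last edge of the path from $y$ to $u$ given by (C). By $(*)$, some path $Q$ in $R_{>k}$ answers $(c,u)$. So $(c,u)$ is CC, and (C) says that $Q$ visits $y$. But $Q$ stays in the tree of $u$, while $y$ is the root of another tree. ∎

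**Theorem 4.3 (Forward Direction).** *If $a\in\text{RV-PUT}(\mathcal P)$, then $a$ is immune in $F$.*

*Proof.* Let $R$ be a River diagram with root $a$. By Observation 2.1, $R$ answers every edge into $a$. By Lemma 4.2, so does $F$. ∎

### 4.2 Backward Direction: A Tree That River Reproduces

Let $a$ be immune in $F$. Grow a tree from the single vertex $a$: as long as some edge of $F$ leaves the current vertex set, add such an edge of largest margin. Call the resulting tree $T$ and its vertex set $V$. We do not assume that $V=A$.

**Lemma 4.4.** *The tree $T$ settles every edge $(x,y)\in F$ with $y\in V$.*

*Proof.* Let $k=m(x,y)$, and assume that $T_{\ge k}$ has no edge into $y$. Then either $y=a$, or $y$ joined the tree by an edge of margin less than $k$. In the first case, $F$ answers $(x,y)$ by immunity. In the second case it does too, since (B) would otherwise have rejected the weaker edge. So $x$ and $y$ lie on a cycle $Z$ in $F_{\ge k}$.

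Let $S$ be the set of vertices that joined before $y$, with $S=\emptyset$ if $y=a$. By the greedy choice, no edge of $F_{\ge k}$ leaves $S$. Since $y\notin S$, the cycle $Z$ avoids $S$. In particular, $x\notin S$.

After $y$ has joined, and as long as $x$ has not, some edge of $Z$ leaves the current tree. So the tree keeps growing, by edges of margin at least $k$, until $x$ joins. None of these edges starts in $S$, so each starts at $y$ or at a vertex that joined after $y$. They therefore contain a path from $y$ to $x$, which answers $(x,y)$. ∎

Let $\tau$ be a tiebreaker that, among edges of equal margin, puts those of $T$ first.

**Theorem 4.5 (Backward Direction).** *If $a$ is immune in $F$, then $a$ wins under $\tau$. Moreover, the River diagram under $\tau$ is $T$.*

*Proof.* Let $R$ be the River diagram under $\tau$. We claim that $R$ and $T$ have the same edges ending in $V$. Otherwise, let $e=(x,y)$ be the first edge in $\tau$ that ends in $V$ and lies in exactly one of them.

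*Case 1: $e\in R\setminus T$.* By Lemmas 4.2 and 4.4, $T$ settles $e$. The edges of $T$ that do so have margin at least $m(x,y)$, so they precede $e$ in $\tau$ and thus lie in $R$. Together with $e$, they give $R$ a cycle or two edges into $y$, which is impossible.

*Case 2: $e\in T\setminus R$.* The edges that River accepted before $e$ contain an edge into $y$ or a path from $y$ to $x$. By the choice of $e$, any previously accepted edge that ends in $V$ lies in $T$, and hence also starts in $V$. So the edge into $y$, or the whole path read backward from $x\in V$, lies in $T$. Together with $e$, this gives $T$ two edges into $y$ or a cycle, which is impossible.

This proves the claim. As no edge of $T$ enters $a$, no edge of $R$ does, and $a$ wins. Finally, $a$ reaches every vertex in $R\subseteq F$, so $V=A$ and $R=T$. ∎

Theorems 4.3 and 4.5 together prove Theorem 4.1.

## 5 Conclusion

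River with PUT is the immunity test of Split Cycle with one addition: once an alternative has an unanswered defeat, its weaker defeats are discarded and can no longer help to answer other edges. This description gives a short correctness proof for FUN and a cubic algorithm without edge states or a cycle reject check.

Our argument needs only that $F$ contains every River diagram. It does not determine the exact union of these diagrams, a problem raised by DMN. It would also be of interest to compute all RV-PUT winners in time nearly linear in the size of the margin graph.
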